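\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}_R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\type}{\operatorname{r}}
\newcommand{\Frac}{\operatorname{Q}}
\title{Two-generated ideals and traces of canonical powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a Cohen--Macaulay local ring $(R,\m)$ of dimension one, embedding
dimension $v$, and multiplicity $e$, having a canonical fractional ideal $K$
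between $R$ and $\overline R$. Hoang and Matsuoka described the rings in which
$K^{v-1}$ is the last power of $K$ whose trace contains $\m$. In particular,
they showed that $\m\cong K^{v-1}$, that the type is two, and that
$e\equiv3\pmod{v-1}$. We give a simpler proof of their full theorem.
Both the type and the congruence are obtained from one elementary fact:
$K/JK$ and $R/J$ have the same length when $J=(a,b)$ with $a$ regular.
No computation of a socle or a conductor is needed.
\end{abstract}
\maketitle

\section{Introduction}

The distance of a Cohen--Macaulay local ring from being Gorenstein can be
measured by comparing the ring with its canonical module. One such comparison
leads to the almost Gorenstein rings of Barucci and Fr\"oberg \cite{BF97} and of
Goto, Matsuoka, and Phuong \cite{GMP13}. Another, based on the trace, leads to
the nearly Gorenstein rings of Herzog, Hibi, and Stamate \cite{HHS19}.
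In dimension one, the powers of a canonical ideal link the two classes.
Kumashiro \cite{Kum} identified the almost Gorenstein rings as the nearly
Gorenstein rings of canonical reduction number at most two.
Hoang and Matsuoka \cite{HM26} then studied the traces of all the powers and
proved a structure theorem in the extremal case. The purpose of this paper is
to simplify the proof of that theorem.

Our setting is that of \cite{HM26}.

\begin{notation}\label{not:base}
The ring $(R,\m,k)$ is Cohen--Macaulay, local, and of dimension one. Its total
quotient ring is $\Frac(R)$, and its integral closure in $\Frac(R)$ is
$\overline R$. We suppose given a fractional ideal $K$ which is a canonical
module of $R$ and satisfies $R\subseteq K\subseteq\overline R$. The symbols
$\ell$ and $\mu$ stand for the length and the least number of generators of an
$R$-module. The multiplicity of $R$ is $e$, so that $e=\mu(\m^j)$ for $j\gg0$.
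We set
\[
 v=\mu(\m),\qquad \type(R)=\mu(K),\qquad S=R[K],\qquad
 \sigma(R)=\sup\{n\ge0\mid\tr(K^n)\supseteq\m\},
\]
where $K^0=R$ and $\tr(M)$ is the sum of the images of all $R$-linear maps
$M\to R$.
\end{notation}

The ring $S$ is module-finite over $R$, so the ascending sequence of powers
$K^n$ reaches $S$. The almost Gorenstein property amounts to $\m K=\m$
\cite[Theorem~3.11]{GMP13}, and we work with this equality directly.
Hoang and Matsuoka found the following dichotomy.

\begin{proposition}[{\cite[Proposition~1.2]{HM26}}]\label{prop:ag}
If $\m K=\m$, then $\tr(K^n)\supseteq\m$ for all $n\ge0$.
If $\m K\ne\m$, then $\sigma(R)\le v-1$.
\end{proposition}

Their main result concerns equality in this bound.

\begin{theorem}[{\cite[Theorem~1.3]{HM26}}]\label{thm:main}
For $R$ and $K$ as in Notation~\ref{not:base}, each of the four conditions
below implies the others.
\begin{enumerate}[label=\textup{(\arabic*)}]
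\item $\tr(K^{v-1})=\m$ and $\tr(K^v)\subsetneq\m$; equivalently,
      $\sigma(R)=v-1$.
\item The $R$-module $\m$ is isomorphic to $K^{v-1}$ but not to $K^v$.
\item $\m K\ne\m$, and $\m=aK^{v-1}$ for some regular element $a\in\m$.
\item $e>v$, and for some $u\in K$ and some regular element
      $a\in\m\setminus\m^2$ generating a reduction of $\m$, one has
\[
 K=R+Ru,\qquad \m=a(R+Ru+\cdots+Ru^{v-1}),\qquad S=R[u].
\]
\end{enumerate}
A ring satisfying them also has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\type(R)=2$, $e>v\ge3$, and $e\equiv3\pmod{v-1}$.
\item $K\cap\m S=\m K$, and $e-1$ is the least integer $n\ge0$ with $K^n=S$.
\end{enumerate}
\end{theorem}

The proof in \cite{HM26}, the only earlier one known to us, has two stages.
The first finds $a$ and $u$ with $\m=aK^{v-1}=(a,au,\ldots,au^{v-1})$, using a
chain of subspaces of $\m S/\m^2S$. We retain this idea of Hoang and Matsuoka:
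Lemma~\ref{lem:chain} below is a condensed form of their Lemmas~2.2 and~3.1(1).

The second stage, which determines the type and the multiplicity, is the harder
one. In \cite[Section~3]{HM26} it begins with the formulas
$\m^n=R\cap a^nS$ and $aR\cap\m^{n+1}=a\m^n$ for all $n$. These are used, with an
analysis of coefficients, to identify the socle of $R/aR$ with the image of a
power of $\m$ and with the image of the conductor $R:S$. The latter description
is dualized to give the type, and the dimension of the socle is then calculated
to give the congruence.

We replace this entire stage by two short length counts. Both rest on the
identity
\[
 \ell(K/JK)=\ell(R/J)\qquad\text{for } J=(a,b)\text{ with $a$ regular}.
\]
Taking $b=au^{v-1}$ gives $\type(R)\le(v-1)-(v-3)=2$. Taking $b=au$ and $b=au^2$
gives $\ell(K^3/K^2)<\ell(K^2/K)$, and the position of this drop determines $e$
modulo $v-1$. The identity itself is a standard consequence of Matlis duality;
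our contribution is its use for these three ideals. The proofs below assume no
result of \cite{HM26} and rely only on textbook facts.

Section~2 constructs $a$ and $u$ and establishes Proposition~\ref{prop:ag}.
Section~3 contains the length counts and the proof of Theorem~\ref{thm:main}.
Section~4 displays the counts in a numerical semigroup ring.

\section{Traces and generators of the maximal ideal}

All fractional ideals considered here contain regular elements. An $R$-linear map
between two of them is given by an element of $\Frac(R)$. Hence
$\tr(M)=(R:M)M$, with the colon taken in $\Frac(R)$, and $M\cong M'$ exactly when
$M'=\alpha M$ for a unit $\alpha$ of $\Frac(R)$.

\begin{lemma}\label{lem:proper}
In the Gorenstein case $K=R$. Otherwise $v\ge3$, $\tr(\m)=\m$, and
$\tr(K^n)\subseteq\m$ for all $n\ge1$.
\end{lemma}
\begin{proof}
For Gorenstein $R$ we have $K=Rx$, where $x$ is integral over $R$ and
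$x^{-1}\in R$. An equation of integral dependence then shows that $x\in R$.

Let $R$ be non-Gorenstein. It is neither regular nor a hypersurface, so $v\ge3$.
Neither $\m$ nor $K$ is principal, so neither is invertible, and no positive power
of $K$ is invertible. As $\tr(M)=R$ means that $M$ is invertible, the traces in
question are proper ideals. Finally, $\m\subseteq\tr(\m)$.
\end{proof}

The argument for the next lemma is due to Hoang and Matsuoka
\cite[Lemmas~2.2 and~3.1(1)]{HM26}. A bar over an element of $S$ denotes its class
in $S/\m S$.

\begin{lemma}\label{lem:chain}
Assume that $\m K\ne\m$ and that $\tr(K^n)=\m$ for some $n\ge1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $n\le v-1$.
\item Let $n=v-1$. Then $e>v$, and there are $u\in K$ and a regular element
$a\in\m\setminus\m^2$ generating a reduction of $\m$, such that
\[
 \m=aK^n=(a,au,\ldots,au^n),\qquad S=R[u].
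\]
The space $S/\m S$ has the basis $1,\overline u,\ldots,\overline u^{\,e-1}$ over
$k$, and the image of $K$ in it is $k+k\overline u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Set $I=R:K^n$, so that $IK^n=\m$ and $IS=\m S$. Set also
\[
 N=\m^2S,\qquad M_i=IK^i+N\quad(0\le i\le n).
\]
Since $\m S\ne\m$, Nakayama's lemma shows that $M_n=\m+\m(\m S)$ is properly
contained in $\m S=IS$. Thus no $S$-module lies between $I$ and $M_n$.
An equality $M_0=N$ would make $M_0$ such a module. So would an equality
$M_i=M_{i+1}$ for $M_i$, because $M_{i+1}=KM_i$. Therefore
\begin{equation}\label{eq:chain}
 N\subsetneq M_0\subsetneq M_1\subsetneq\cdots\subsetneq M_n\subsetneq\m S.
\end{equation}
The natural map $\m/\m^2\to M_n/N$ is onto, so $n+1\le\ell(M_n/N)\le v$.

(2) Now this map is bijective, and each step of \eqref{eq:chain} up to $M_n$ has
length one. Pick $a\in I$ with $M_0=Ra+N$. Then $M_1=aK+N$, so we can pick
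$u\in K$ with $M_1=Ra+Rau+N$. Writing $L=R+Ru$, we have $KM_0=LM_0$, and hence
\[
 M_n=K^nM_0=L^nM_0=aL^n+N.
\]
The $v$ elements $a,au,\ldots,au^n$ of $IK^n=\m$ thus span
$M_n/N\cong\m/\m^2$, so they generate $\m$ minimally. In particular
$a\notin\m^2$, and $\m=aL^n\subseteq aK^n\subseteq\m$. Anything annihilating $a$
annihilates $\m$, so $a$ is regular. Cancelling $a$, we find
$K\subseteq K^n=L^n$, whence $S=R[u]$.

For $j\gg0$ we have $\m^j=a^jK^{jn}=a^jS$. This gives both $\m^{j+1}=a\m^j$ and
$e=\mu(S)$. The algebra $S/\m S=k[\overline u]$ therefore has dimension $e$, and
so has the stated basis. Finally, $\m S=aS$ and $N=a^2S$, so multiplication by $a$
identifies $S/\m S$ with $\m S/N$. The image of $K$ corresponds to $M_1/N$ and is
thus $k+k\overline u$, while \eqref{eq:chain} yields $e=\ell(\m S/N)>v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ag}]
If $\m K=\m$, then $\m K^n=\m$ for all $n$. The multiplications by elements of $\m$
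are then maps $K^n\to R$ whose images add up to $\m$.
If $\m K\ne\m$, then $K\ne R$, and Lemmas~\ref{lem:proper} and~\ref{lem:chain}(1)
exclude $\tr(K^n)\supseteq\m$ for $n\ge v$.
\end{proof}

\section{Proof of the main theorem}

Throughout this section $q=v-1$. We dispose of the formal implications first,
and then turn to (1) $\Rightarrow$ (4), (a), and (b).

(4) $\Rightarrow$ (3): The formulas in (4) say that $\m=aK^q$. If $\m K$ were equal
to $\m$, we would have $\m^2=a\m$. Then $\m^{j+1}=a^j\m\cong\m$ for all $j$, which
forces $e=v$.

When $K=R$, we have $\sigma(R)=\infty$ and (1), (2), (3) are visibly false, so (4) is
false too. From now on $R$ is not Gorenstein, and so $q\ge2$.
The two forms of (1) agree by Lemma~\ref{lem:proper} and
Proposition~\ref{prop:ag}.

(2) $\Leftrightarrow$ (3) $\Rightarrow$ (1): Since $1\in K^q$, an isomorphism
$K^q\cong\m$ exists exactly when $\m=aK^q$ for a regular element $a\in\m$.
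In that case $\tr(K^q)=\tr(\m)=\m$ and $\m K=aK^v$. Hence
\[
 \m K=\m\ \Longrightarrow\ K^v\cong\m\ \Longrightarrow\ \tr(K^v)=\m
 \ \Longrightarrow\ \m K=\m,
\]
the last step being Proposition~\ref{prop:ag}. The negations of these three
statements are therefore equivalent. As $\tr(K^v)\subseteq\m$, they are the
remaining requirements in (3), (2), and (1), respectively.

The rest of the proof depends on the following standard identity. We use three
facts from \cite[Theorem~3.3.5(a), Section~3.3, and Proposition~3.2.12]{BH98}.
For a regular element $a\in\m$, the module $K/aK$ is the canonical module of
$R/aR$. The canonical module of an Artinian local ring $A$ is the injective hull
$E$ of its residue field. The exact functor $\Hom_A(-,E)$ preserves lengths.

\begin{lemma}\label{lem:length}
Let $J=(a,b)$, where $a,b\in\m$ and $a$ is regular. Then
$\ell(K/JK)=\ell(R/J)$.
\end{lemma}
\begin{proof}
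Let $A=R/aR$ and $E=K/aK$. Applying $\Hom_A(-,E)$ to the exact sequence
$0\to(0:_Ab)\to A\xrightarrow{\,b\,}A$ gives $E/bE\cong\Hom_A(0:_Ab,E)$. Hence
$\ell(E/bE)=\ell(0:_Ab)=\ell(A/bA)$.
\end{proof}

Assume (1) for the remainder of the section. By Proposition~\ref{prop:ag} we have
$\m K\ne\m$, so we may fix $a$ and $u$ as in Lemma~\ref{lem:chain}(2).
Our first count uses the first and the last of the generators
$a,au,\ldots,au^q$ of $\m$.

\begin{lemma}\label{lem:type}
We have $\type(R)=2$, $K=R+Ru$, and $K\cap\m S=\m K$.
\end{lemma}
\begin{proof}
Let $J=(a,au^q)$. Both $J\m$ and $\m^2$ are generated by the elements $a^2u^i$ with
$0\le i\le2q$. So $\m/J$ is a $k$-vector space, spanned by the classes of
$au,\ldots,au^{q-1}$, and $\ell(R/J)\le q$.

Next, $\m=aK^q$ gives $\m K/JK\cong K^{q+1}/(K+u^qK)$. In $S/\m S$, the image of
$K^{q+1}$ is spanned by $1,\overline u,\ldots,\overline u^{\,q+1}$, and it has
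dimension $q+2$ because $e\ge q+2$. The image of $K+u^qK$ has dimension at most
four. Thus $\ell(\m K/JK)\ge q-2$, and Lemma~\ref{lem:length} yields
\[
 \ell(K/\m K)=\ell(R/J)-\ell(\m K/JK)\le q-(q-2)=2.
\]
The surjection from $K/\m K$ onto the two-dimensional subspace $k+k\overline u$
of $S/\m S$ is therefore bijective. This and Nakayama's lemma give all three claims.
\end{proof}

It follows that $K^i$ is generated by $1,u,\ldots,u^i$. For $i\le e-1$ these
elements are linearly independent modulo $\m S$, and for $i=e-1$ they generate $S$ by
Nakayama's lemma. Hence
\begin{equation}\label{eq:mu}
 \mu(K^i)=i+1\quad(0\le i\le e-1),\qquad K^{e-1}=S.
\end{equation}
Our second count concerns the numbers $d_i=\ell(K^{i+1}/K^i)$ for $i\ge0$.

\begin{lemma}\label{lem:drop}
The numbers $d_i$ have the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $d_i$ is the number of integers $n\ge0$ with $i+nq\le e-2$.
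\item $d_2<d_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) From $\m=aK^q$ we get $\ell(\m K^{i+1}/\m K^i)=d_{i+q}$. Computing
$\ell(K^{i+1}/\m K^i)$ through $K^i$ and through $\m K^{i+1}$, we obtain
\[
 d_i+\mu(K^i)=\mu(K^{i+1})+d_{i+q}.
\]
By \eqref{eq:mu}, then, $d_i=d_{i+q}+1$ for $i\le e-2$, while $d_i=0$ for $i\ge e-1$.
This proves (1).

(2) Since $q\ge2$, the ideals $aK=(a,au)$, $J=(a,au^2)$, and $aK^2=(a,au,au^2)$ lie
in $\m$. We have $JK=aK^3$, and $J\subsetneq aK^2$ because $\mu(K^2)=3$.
Lemma~\ref{lem:length}, applied to $aK$ and to $J$, gives
\[
 \begin{aligned}
 d_2=\ell(K/aK^2)-\ell(K/aK^3)&=\ell(R/aK)-\ell(R/J)\\
 &<\ell(R/aK)-\ell(R/aK^2)=d_1.
 \end{aligned}
\]
This proves (2).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:chain}(2) and~\ref{lem:type} establish (4), together with
$\type(R)=2$ and $K\cap\m S=\m K$. We already know that $e>v\ge3$.
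By \eqref{eq:mu}, the least $n$ with $K^n=S$ is $e-1$.
Finally, Lemma~\ref{lem:drop} provides an integer $n\ge0$ counted by $d_1$ but
not by $d_2$. That is,
\[
 1+nq\le e-2<2+nq,
\]
and so $e=n(v-1)+3$.
\end{proof}

\section{A numerical semigroup ring}

The numerical semigroup rings covered by Theorem~\ref{thm:main} are listed in
\cite[Corollary~4.2]{HM26}. We illustrate the two counts with one of them, taken
from \cite[Example~4.4]{HM26}.

\begin{example}
Let $R=k[[t^6,t^7,t^8,t^9]]$. Here $K=R+Rt$, $q=3$, and $e=6$, and we can take
$a=t^6$ and $u=t$. The ideal in Lemma~\ref{lem:type} is $J=(t^6,t^9)$.
The classes of $1,t^7,t^8$ are a basis of $R/J$, and those of $1,t,t^8$ are a
basis of $K/JK$. The class of $t^8$ spans $\m K/JK$, which leaves the two
generators $1$ and $t$ of $K$.

The exponents gained in passing from $K^i$ to $K^{i+1}$, for $i=0,\ldots,4$, are
\[
 \{1,10\},\quad\{2,11\},\quad\{3\},\quad\{4\},\quad\{5\}.
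\]
Thus $(d_0,\ldots,d_4)=(2,2,1,1,1)$, as Lemma~\ref{lem:drop} predicts.

This ring also shows that Lemma~\ref{lem:length} does not extend to three
generators: the ideal $J'=(t^6,t^7,t^8)$ has $\ell(R/J')=2$ and $\ell(K/J'K)=3$.
\end{example}

\end{document}
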